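\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thm2}{Theorem}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn2}[thm2]{Definition}
\newenvironment{prf}{\noindent\textbf{Proof:}\ }{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\sn}{\smallskip\noindent}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\KH}{\mathfrak{H}}
\newcommand{\KJ}{\mathfrak{J}}
\newcommand{\KP}{\mathfrak{P}}
\newcommand{\KF}{\mathfrak{F}}
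\newcommand{\id}{\mathrm{id}}
\newcommand{\covM}{\mathrm{cov}(\mathcal{M})}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Standard actions of countable groups have spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spectral gap, Invariant states, Schwarz maps, Inner amenability, Property $(T)$}
\subjclass[2020]{Primary: 46L55; Secondary: 22D25, 22D55, 43A07, 47A35}

\begin{abstract}
Li and Ng proved that if an action of a discrete group on a von Neumann algebra has a spectral gap, then its normal invariant states are weak-$^*$-dense in its invariant states. We prove the converse for every countable group and every von Neumann algebra, and we show that it fails for every uncountable group. The converse extends to $\sigma$-compact groups and to second countable quantum groups, and it comes from a theorem on countable families of Schwarz maps. As an application, a countable ICC group $\Gamma$ is inner amenable exactly when the trace is not the only inner invariant state on $L(\Gamma)$. This was known for finitely generated groups, and it is false in every uncountable cardinality.
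\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ denotes a locally compact group, $\Gamma$ a discrete group, and $N$ a von Neumann algebra acting in its standard form $(N,\KH,\KJ,\KP)$ (see \cite{Haa}). Actions of $G$ on $N$ are pointwise weak-$^*$-continuous. Such an action $\alpha$ is implemented by a unique unitary representation $U$ on $\KH$ that commutes with $\KJ$ and preserves $\KP$. We write $\KH^U$ for the space of its invariant vectors. A bounded net $\{\xi_i\}$ in $\KH$ is \emph{almost invariant} if $\|U_t\xi_i-\xi_i\|\to0$ uniformly for $t$ in compact sets.

For a probability density $h\in L^1(G)$, put $\alpha_h:=\int h(t)\alpha_t\,dt$. A state $\omega$ is \emph{topologically invariant} if $\omega\circ\alpha_h=\omega$ for all such $h$. This implies invariance, and it is the same as invariance when $G$ is discrete or $\omega$ is normal. For discrete groups, the next two notions are due to Li and Ng \cite{LN}.

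\begin{defn2}
(a) The action $\alpha$ has a \emph{spectral gap} if $(\KH^U)^\perp$ contains no almost invariant net of unit vectors. Equivalently, $\dist(\xi_i,\KH^U)\to0$ for each almost invariant net $\{\xi_i\}$.

\sn
(b) The action $\alpha$ is \emph{standard} if the normal invariant states are weak-$^*$-dense in the set of topologically invariant states.
\end{defn2}

Two earlier results link these notions. The first goes back to work on the Banach--Ruziewicz problem.

\begin{thm2}\label{thm:known}
(a) (Schmidt \cite{Sch}; see also Rosenblatt \cite{Ros}) An ergodic measure preserving action of a countable group on a standard non-atomic probability space $(X,\mu)$ has a spectral gap as soon as $L^\infty(X,\mu)$ carries only one invariant state.

\sn
(b) (Li and Ng \cite[Theorem 3]{LN}) For actions of discrete groups on von Neumann algebras, a spectral gap implies standardness.
\end{thm2}

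Quantum group versions of part (b) were given by Daws, Skalski and Viselter \cite[Section 7]{DSV}. As for its converse, Li and Ng obtained it when the projection onto $\KH^U$ lies in $N$ and, by adapting an argument of Connes \cite{Con}, for the conjugation action of a finitely generated ICC group on its von Neumann algebra \cite[Proposition 2.4 and Theorem 3.3]{LN}. They also showed that it fails for the group of all inner automorphisms of the hyperfinite $\mathrm{II}_1$-factor \cite[Example 2.5]{LN}. Our main result determines the groups for which the converse is true.

\begin{thm2}\label{thm:main}
(a) Suppose that $G$ is $\sigma$-compact, for instance countable and discrete. An action of $G$ on a von Neumann algebra is standard if and only if it has a spectral gap.

\sn
(b) Suppose that $G$ is not $\sigma$-compact, for instance uncountable and discrete. Then $G$ has an action without spectral gap on a $\mathrm{II}_1$-factor whose trace is the only invariant state. In particular, this action is standard.
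\end{thm2}

In part (a) the algebra may be of any type and size, the action need not be ergodic, and no faithful invariant state is assumed. The proof is in Section 3. There we also show that standard actions of second countable locally compact quantum groups have a spectral gap (Proposition \ref{prop:quantum}), and we discuss uncountable groups acting on algebras with separable predual (Proposition \ref{prop:small}).

The main work is done in Section 2 and does not involve groups. A linear map $T$ on a $C^*$-algebra is a \emph{Schwarz map} if $T(x)^*T(x)\leq T(x^*x)$ for all $x$. Given a non-empty set $\CS$ of normal unital Schwarz maps on $N$, we call $f\in N^*$ \emph{invariant} if $f\circ T=f$ for all $T\in\CS$, and we write $N_*^\CS$ for the space of normal invariant functionals. The set $\CS$ is \emph{standard} if its normal invariant states are weak-$^*$-dense in its invariant states.

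\begin{thm2}\label{thm:schwarz}
A countable set $\CS$ of normal unital Schwarz maps on $N$ is standard if and only if there are a finite set $F\subseteq\CS$ and a constant $C$ such that
$$\dist(f,N_*^\CS)\ \leq\ C\sum_{T\in F}\|f\circ T-f\|\qquad(f\in N_*).$$
\end{thm2}

For a single map, it follows that a mean ergodic unital Schwarz map on a von Neumann algebra is uniformly ergodic (Corollary \ref{cor:lotz}). For commutative algebras this is contained in a theorem of Lotz \cite{Lotz}, and for normal maps with finite dimensional fixed space it is due to Groh \cite{Groh}. Positivity cannot replace the Schwarz inequality (Example \ref{eg:spin}). Averaging does not reduce a group action to a single map, because a state fixed by an average of automorphisms need not be fixed by each of them.

Section 4 deals with \emph{inner invariant} states on the group von Neumann algebra $L(\Gamma)$, that is, states preserved by conjugation with the canonical unitaries $\lambda_t$ ($t\in\Gamma$). Li and Ng used them to characterize inner amenability for finitely generated ICC groups \cite[Theorem 4]{LN}. We show that the right hypothesis is countability.

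\begin{thm2}\label{thm:inner}
(a) Let $\Gamma$ be a countable ICC group. The number of inner invariant states on $L(\Gamma)$ is $2^{2^{\aleph_0}}$ if $\Gamma$ is inner amenable, and is one otherwise.

\sn
(b) In every uncountable cardinality there is an inner amenable ICC group $\Gamma$ such that the trace is the only inner invariant state on $L(\Gamma)$.
\end{thm2}

Theorem \ref{thm:st-inner} covers countable groups that are not ICC. In Section 5 we observe that, unlike the results above, the description of property $(T)$ in \cite[Theorem 5]{LN} needs no countability assumption.

\begin{thm2}\label{thm:T}
A locally compact group has property $(T)$ if and only if all its actions on von Neumann algebras are standard.
\end{thm2}

Some notation remains to be fixed. We abbreviate $f\circ T$ to $fT$, write $f(a\cdot b)$ for the functional $x\mapsto f(axb)$, and put $f^*(x):=\overline{f(x^*)}$. For $\xi\in\KH$, the functional $x\mapsto\langle x\xi,\xi\rangle$ on $N$ is denoted by $\omega_\xi$. The polar decomposition of a norm one functional $f\in N_*$ is written $f=|f|(v^*\,\cdot\,)$, where $|f|$ is a normal state and $v$ is a partial isometry with $v^*v=\supp|f|$. Thus $|f(x)|^2\leq|f|(x^*x)$, and $v\in pNq$ whenever $f=f(p\cdot q)$ for projections $p$ and $q$. For $f\in N^*$, the modulus is taken in $N^{**}$. The canonical trace of a group von Neumann algebra is denoted by $\tau$.

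\section{Standard Families of Schwarz Maps (Theorem \ref{thm:schwarz})}

Unital Schwarz maps are positive contractions. The bidual of a Schwarz map is again a Schwarz map, by the Kaplansky density theorem and the weak-$^*$ lower semicontinuity of $y\mapsto\omega(y^*y)$ for normal states $\omega$.

Our first lemma shows that taking the modulus preserves almost invariance. It is a quantitative form of the usual characterization of the modulus (see \cite[Section III.4]{Tak1}).

\begin{lem}\label{lem:modulus}
Let $f\in N^*$ and $\sigma\in N^*_+$ satisfy $\|\sigma\|\leq1$ and $|f(x)|^2\leq\sigma(x^*x)$ for all $x\in N$.

\sn
(a) For every contraction $v\in N$, one has $\|\sigma-f(v\,\cdot\,)\|^2\leq2-2\,\mathrm{Re}\,f(v)$.

\sn
(b) Let $T$ be a unital Schwarz map and $0\leq\epsilon\leq1$. If $\|f\|\geq1-\epsilon$ and $\|fT-f\|\leq\epsilon$, then $\|\sigma T-\sigma\|\leq5\sqrt\epsilon$.
\end{lem}
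\begin{prf}
(a) Let $(\pi,\xi)$ be the GNS construction of $\sigma$. The hypothesis gives a vector $\eta$ with $\|\eta\|\leq1$ and $f(x)=\langle\pi(x)\xi,\eta\rangle$. Then
$$\sigma(x)-f(vx)=\langle\pi(x)\xi,\xi-\pi(v)^*\eta\rangle\quad\text{and}\quad\|\xi-\pi(v)^*\eta\|^2\leq2-2\,\mathrm{Re}\,f(v).$$

\sn
(b) By the Schwarz inequality, part (a) also applies to the pair $(fT,\sigma T)$. Given $\epsilon'>\epsilon$, choose a contraction $v$ with $\mathrm{Re}\,f(v)\geq1-\epsilon'$. Then $\mathrm{Re}\,(fT)(v)\geq1-2\epsilon'$, and so
\begin{align*}
\|\sigma T-\sigma\|&\leq\|\sigma T-(fT)(v\,\cdot\,)\|+\|fT-f\|+\|f(v\,\cdot\,)-\sigma\|\\
&\leq2\sqrt{\epsilon'}+\epsilon+\sqrt{2\epsilon'}.
\end{align*}
Now let $\epsilon'$ decrease to $\epsilon$.
\end{prf}

For the rest of this section, $\CS$ is a non-empty set of normal unital Schwarz maps on $N$. By Lemma \ref{lem:modulus}(b) with $\epsilon=0$, the positive and negative parts of a hermitian invariant functional are invariant. Hence the invariant functionals are spanned by invariant states, and $N_*^\CS$ is spanned by normal invariant states.

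Let $z$ be the supremum of the supports of the normal invariant states, with $z=0$ if there are none. Define
$$T_z(x):=zT(x)z\quad(x\in zNz),\qquad P:=\{x\in zNz:T_z(x)=x\text{ for all }T\in\CS\}.$$
The next lemma is essentially known; part (c) is the mean ergodic theorem of K\"ummerer and Nagel \cite{KN}. We include the short proof.

\begin{lem}\label{lem:E}
(a) For $T\in\CS$, the map $T_z$ is a normal unital Schwarz map on $zNz$, and $zT(x)z=T_z(zxz)$ for all $x\in N$.

\sn
(b) $P$ is a von Neumann algebra with unit $z$, and every $T_z$ is a $P$-bimodule map.

\sn
(c) There is a faithful normal conditional expectation $E:zNz\to P$ whose extension $E(x):=E(zxz)$ to $N$ satisfies
$$ET=E\quad(T\in\CS)\qquad\text{and}\qquad N_*^\CS=\{f\in N_*:f=fE\}.$$
In particular, restriction identifies $N_*^\CS$ with $P_*$.

\sn
(d) $\CS$ is standard if and only if $f=fE$ for every invariant $f\in N^*$.
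\end{lem}
\begin{prf}
(a) Every normal invariant state vanishes at the positive element $T(1-z)$, so $zT(1-z)z=0$. For each state $\omega$, the positive functional $x\mapsto\omega(zT(x)z)$ therefore vanishes at $1-z$. By the Cauchy--Schwarz inequality, it takes the same value at $x$ and at $zxz$. This proves the formula and shows that $T_z(z)=z$. Moreover, $T_z(x)^*T_z(x)\leq zT(x)^*T(x)z\leq T_z(x^*x)$.

\sn
(b) By part (a), we may assume that $z=1$ in this part and in the next. If $a\in P$, then $T(a^*a)-a^*a$ is positive and is annihilated by all normal invariant states, so it is zero. By polarization, the weak-$^*$-closed self-adjoint subspace $P$ is an algebra. For any state $\omega$, the sesquilinear form $(x,y)\mapsto\omega(T(x^*y)-T(x)^*T(y))$ is positive and vanishes at $(a,a)$. Hence $T(a^*y)=a^*T(y)$ for all $y$. Taking adjoints gives the right module property.

\sn
(c) Take the direct sum of the GNS representations of all normal invariant states $\varphi$, with cyclic vectors $\xi_\varphi$. These vectors form a separating set for $N$. Each $T\in\CS$ induces a contraction $\hat T:x\xi_\varphi\mapsto T(x)\xi_\varphi$. Let $Q$ be the orthogonal projection onto the common fixed vectors of these contractions. The Alaoglu--Birkhoff theorem \cite{AB} says that $\hat TQ=Q\hat T=Q$ and that $Q$ is a strong limit of convex combinations of products of the $\hat T$.

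Let $E$ be a pointwise weak-$^*$ cluster point of the corresponding combinations of the maps $T$. Then $E(x)\xi_\varphi=Qx\xi_\varphi$ for all $x$ and $\varphi$, whence $TE=ET=E$. By construction, $E$ is a unital positive $P$-bimodule map with $\varphi E=\varphi$ for all $\varphi$. The last property makes $E$ faithful and normal, and it gives the description of $N_*^\CS$.

\sn
(d) If $\CS$ is standard, the equality $f=fE$ passes from normal invariant states to all invariant states, and then to their span. Conversely, let $\omega$ be a state with $\omega=\omega E$. Then $\omega|_P$ is a state, so it is the weak-$^*$-limit of normal states $\rho_i$ on $P$. The normal invariant states $\rho_iE$ converge to $\omega$.
\end{prf}

Now let $\CS=\{T_1,T_2,\dots\}$ be countable (repetitions are allowed), and put
$$d(f):=\sum_{k\geq1}2^{-k}\|fT_k-f\|\qquad(f\in N_*).$$
A sequence $\{f_n\}$ in $N_*$ is \emph{almost invariant} if it is bounded and $d(f_n)\to0$. For a bounded sequence, this means that $\|f_nT-f_n\|\to0$ for each $T\in\CS$. Standardness will tell us that $f_n-f_nE\to0$ weakly for every such sequence, and the task is to obtain convergence in norm. We first work under the following hypothesis.

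\begin{enumerate}
\item[(H)] $E$ is a faithful normal conditional expectation from $N$ onto a unital von Neumann subalgebra $P$. Every $T\in\CS$ is a $P$-bimodule map with $ET=E$. Every almost invariant sequence of functionals vanishing on $P$ converges weakly to zero.
\end{enumerate}

Under (H), one has $d(f-fE)=d(f)$, so $f_n-f_nE\to0$ weakly for every almost invariant sequence. Furthermore,
\begin{equation}\label{eq:module}
d(f^*)=d(f)\quad\text{and}\quad d\big(f(a\cdot b)\big)\leq\|a\|\|b\|\,d(f)\qquad(a,b\in P).
\end{equation}
If $r\in P$ is a non-zero projection, then (H) is inherited by $rPr\subseteq rNr$, with the restrictions of $E$ and $\CS$.

We begin with a finite dimensional $P$. The idea of studying the fixed space in an ultrapower of the predual is taken from Groh's treatment of a single map \cite{Groh}.

\begin{lem}\label{lem:finite}
Assume that (H) holds and that $\dim P<\infty$. Then every almost invariant sequence of functionals vanishing on $P$ converges to zero in norm.
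\end{lem}
\begin{prf}
Let $\varphi$ be the composition of $E$ with a faithful state on $P$. It is a faithful normal state on $N$.

\sn
\emph{Step 1. There is $\epsilon>0$ such that, for every normal state $\omega$ and every $a\in N$ with $0\leq a\leq1$,}
\begin{equation}\label{eq:doeblin}
d(\omega)<\epsilon\ \text{ and }\ \varphi(a)<\epsilon\quad\Longrightarrow\quad\omega(a)\leq1/2.
\end{equation}
Otherwise there are normal states $\omega_n$ and positive contractions $a_n$ with $d(\omega_n)\to0$, $\varphi(a_n)\to0$ and $\omega_n(a_n)>1/2$. Since $\varphi(a_n^2)\to0$, we have $a_n\to0$ in the $\sigma$-strong-$^*$ topology. By Akemann's theorem (\cite{Ake}; see \cite[Theorem III.5.7]{Tak1}), a bounded sequence with this property converges to zero uniformly on each weakly compact subset of $N_*$. As $\omega_n-\omega_nE\to0$ weakly, we get $\omega_n(a_n)-\omega_n(E(a_n))\to0$. But $\|E(a_n)\|\to0$, because $\varphi(E(a_n))\to0$ and $\dim P<\infty$. This contradicts $\omega_n(a_n)>1/2$.

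\sn
\emph{Step 2. The invariant part of an ultrapower of $N_*$ is finite dimensional.}
Fix a free ultrafilter $\KF$ on $\BN$ and put $B:=\ell^\infty(\BN,N)$. A bounded sequence $\{f_n\}$ in $N_*$ defines a functional $[f_n]:(x_n)\mapsto\lim_\KF f_n(x_n)$ on $B$, whose norm is $\lim_\KF\|f_n\|$. The space $V$ of these functionals is thus a copy of the Banach space ultrapower of $N_*$, and it is a closed $B$-subbimodule of $B^*$. Hence $V^\perp$ is a weak-$^*$-closed ideal of $B^{**}$, and $M:=B^{**}/V^\perp$ is a von Neumann algebra with predual $V$.

Each $T\in\CS$ acts coordinatewise on $B$, and the adjoint of this map preserves $V$. So its bidual induces a normal unital Schwarz map on $M$. The space of normal functionals invariant under these maps is
$$V_0:=\{[f_n]:{\lim}_\KF\, d(f_n)=0\}.$$
Let $\tilde\varphi\in V$ be the state given by the constant sequence $\varphi$.

Consider a state $\Phi=[f_n]\in V_0$. We may take $\|f_n\|=1$. Since $\lim_\KF f_n(1)=1$, Lemma \ref{lem:modulus}(a) with $v=1$ shows that $\Phi=[\,|f_n|\,]$. Thus $\Phi$ is represented by a sequence of states. By \eqref{eq:doeblin}, we have $\Phi(a)\leq1/2$ for each positive contraction $a\in B$ with $\tilde\varphi(a)<\epsilon$. The Kaplansky density theorem extends this to positive contractions in $M$. Consequently, $\tilde\varphi(\supp\Phi)\geq\epsilon$.

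Lemma \ref{lem:E}, applied to $M$, gives a von Neumann algebra $\tilde P\subseteq M$ such that $V_0\cong\tilde P_*$ and every normal state on $\tilde P$ extends to a state in $V_0$. Each non-zero projection $p\in\tilde P$ therefore dominates the support of a state in $V_0$, so $\tilde\varphi(p)\geq\epsilon$. It follows that $\tilde P$ contains at most $1/\epsilon$ mutually orthogonal non-zero projections. Hence $\tilde P$ and $V_0$ are finite dimensional.

\sn
\emph{Step 3.} If the lemma fails, there is an almost invariant sequence $\{f_n\}$ of norm one functionals vanishing on $P$. Choose contractions $x_n$ with $f_n(x_n)=1$. Since $f_n\to0$ weakly, we may pass to a subsequence for which $|f_m(x_n)|\leq1/2$ whenever $m>n$. Then $\|f_m-f_n\|\geq1/2$ for $m\neq n$. The shifted sequences $\{f_{n+k}\}_{n\in\BN}$ ($k\in\BN$) define infinitely many unit vectors in $V_0$ at mutual distance at least $1/2$. This contradicts Step 2.
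\end{prf}

The next proposition is the central step of the paper. A failure of norm convergence is localized at a pair of characters of a maximal abelian subalgebra of $P$. The argument then depends on how many of the two are isolated in the spectrum.

\begin{prop}\label{prop:key}
Assume that (H) holds. Then every almost invariant sequence of functionals vanishing on $P$ converges to zero in norm.
\end{prop}
\begin{prf}
For projections $p,q\in P$, set
$$\CX(p,q):=\{f\in N_*:f|_P=0\text{ and }f=f(p\cdot q)\}.$$
Call $(p,q)$ \emph{good} if every almost invariant sequence in $\CX(p,q)$ tends to zero in norm, and \emph{bad} otherwise. By \eqref{eq:module}, goodness is symmetric in $p$ and $q$, and it clearly passes to smaller projections. If $r_1,\dots,r_m\in P$ are projections with sum $1$ and all the pairs $(r_i,r_j)$ are good, then $(1,1)$ is good, because $f=\sum_{i,j}f(r_i\cdot r_j)$. We assume that $(1,1)$ is bad and derive a contradiction.

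Let $D$ be a maximal abelian $^*$-subalgebra of $P$, with spectrum $\Omega$. There are characters $\chi,\psi\in\Omega$ such that
\begin{equation}\label{eq:bad}
(p,q)\text{ is bad for all projections }p,q\in D\text{ with }\chi(p)=\psi(q)=1.
\end{equation}
Indeed, otherwise the compact space $\Omega\times\Omega$ is covered by finitely many clopen rectangles coming from good pairs. If $r_1,\dots,r_m$ are the atoms of the Boolean algebra generated by their sides, then every $(r_i,r_j)$ is good, and hence so is $(1,1)$.

We need two facts about a point $\chi\in\Omega$. If it is isolated, the corresponding projection $e\in D$ satisfies $ePe=\BC e$, since $ePe$ commutes with $D$ and so lies in $De=\BC e$. If it is not isolated and $p\in D$ is a projection, the projections $p'\in D$ with $p'\leq p$ and $\chi(p')=0$ increase strongly to $p$. Indeed, the difference between $p$ and their supremum corresponds to an open subset of $\{\chi\}$, which is empty.

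\sn
\emph{Case 1: both $\chi$ and $\psi$ are isolated.}
Let $r$ be the supremum of the two corresponding projections. They are minimal in $P$ and are either equal or orthogonal, so $\dim rPr\leq4$. Lemma \ref{lem:finite}, applied to $rNr$, shows that $(r,r)$ is good. This contradicts \eqref{eq:bad}.

\sn
\emph{Case 2: neither $\chi$ nor $\psi$ is isolated.}
We construct two sequences $\{p_n\}$ and $\{q_n\}$ in $D$, each consisting of mutually orthogonal projections, with $\chi(p_n)=\psi(q_n)=0$, together with norm one functionals $f_n\in\CX(p_n,q_n)$ such that $d(f_n)<1/n$.

At stage $n$, put $p:=1-\sum_{k<n}p_k$ and $q:=1-\sum_{k<n}q_k$. By \eqref{eq:bad}, there is $f\in\CX(p,q)$ with $d(f)<\|f\|/n$. Since $f$ is normal, $f(p'\cdot q')\to f$ in norm as $p'\uparrow p$ and $q'\uparrow q$. Hence there are projections $p_n\leq p$ and $q_n\leq q$ in $D$ with $\chi(p_n)=\psi(q_n)=0$ and $d(f)<\|f(p_n\cdot q_n)\|/n$. By \eqref{eq:module}, the normalization $f_n$ of $f(p_n\cdot q_n)$ has the required properties.

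Choose contractions $x_n\in p_nNq_n$ with $f_n(x_n)=1$. The series $\sum_nx_n$ converges strongly to some $x\in N$, and $f_n(x)=1$ for all $n$. This contradicts (H).

\sn
\emph{Case 3: exactly one of the two characters is isolated.}
By symmetry we may assume that it is $\psi$. Let $e$ be the corresponding projection, and define a normal invariant state $\varphi$ by $E(exe)=\varphi(x)e$. We run the construction of Case 2 for the $p_n$ only, keeping the second projection equal to $e$. This gives mutually orthogonal projections $p_n\in D$ and an almost invariant sequence of norm one functionals $f_n\in\CX(p_n,e)$. We will combine the $f_n$ in pairs so as to obtain orthogonality on both sides.

Write $f_n=|f_n|(v_n^*\,\cdot\,)$, where $v_n\in p_nNe$. The states $|f_n|$ are supported under $e$, so $|f_n|E=\varphi$ and $|f_n|-\varphi\in\CX(e,e)$. They form an almost invariant sequence by Lemma \ref{lem:modulus}(b), and $(e,e)$ is good by Lemma \ref{lem:finite}. Thus $|f_n|\to\varphi$ in norm, and therefore
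\begin{equation}\label{eq:vn}
\|f_n-\varphi(v_n^*\,\cdot\,)\|\to0\qquad\text{and}\qquad\varphi(v_n^*v_n)\to1.
\end{equation}

Fix $m$. For any sequence of contractions $a_n\in P$, the functionals $f_n(a_n\,\cdot\,)$ vanish on $P$ and form an almost invariant sequence. Hence $f_n(a_nv_m)\to0$ by (H). Together with \eqref{eq:vn}, this gives
$$\lim_{n\to\infty}\ \sup\{|\varphi(v_n^*av_m)|:a\in P,\ \|a\|\leq1\}=0.$$
We can therefore choose $m_1<n_1<m_2<n_2<\cdots$ in such a way that the functionals $\theta_j:=\varphi(v_{n_j}^*\cdot v_{m_j})$ satisfy $\|\theta_jE\|\to0$.

We claim that $\{\theta_j\}$ is almost invariant. Put $w_j:=(v_{n_j}+v_{m_j})/\sqrt2$. The two partial isometries have orthogonal ranges, so $w_j$ is a contraction and $\varphi(w_j^*w_j)\to1$. Let
$$g_j:=\varphi(\,\cdot\,w_j)\qquad\text{and}\qquad\sigma_j:=\varphi(w_j^*\cdot w_j).$$
Then $\|\sigma_j\|\leq1$, $|g_j(x)|^2\leq\sigma_j(x^*x)$ and $g_j(w_j^*)\to1$. By \eqref{eq:vn}, we have $\|g_j^*-(f_{n_j}+f_{m_j})/\sqrt2\|\to0$, so $\{g_j\}$ is almost invariant. Lemma \ref{lem:modulus}(b) shows that $\{\sigma_j\}$ is almost invariant too. Since $\theta_j=2\sigma_j(p_{n_j}\cdot p_{m_j})$, the claim follows from \eqref{eq:module}.

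Now (H) and $\|\theta_jE\|\to0$ imply that $\theta_j\to0$ weakly. On the other hand, $v_{n_j}v_{m_j}^*$ is a contraction in $p_{n_j}Np_{m_j}$, so the series $\sum_jv_{n_j}v_{m_j}^*$ converges strongly to some $x\in N$. We have
$$\theta_j(x)=\varphi\big(v_{n_j}^*v_{n_j}\,v_{m_j}^*v_{m_j}\big)\to1,$$
because the values of $\varphi$ at both projections tend to $1$. This is a contradiction.
\end{prf}

We return to the projection $z$ and the map $E:N\to P$ of Lemma \ref{lem:E}. Since $\dist(f,N_*^\CS)\leq\|f-fE\|\leq2\dist(f,N_*^\CS)$, the following result contains Theorem \ref{thm:schwarz}.

\begin{thm}\label{thm:family}
For a countable set $\CS$ of normal unital Schwarz maps on $N$, the four statements below are equivalent.
\begin{enumerate}[(G1)]
\item $\CS$ is standard.
\item $f_n-f_nE\to0$ weakly for every almost invariant sequence $\{f_n\}$ in $N_*$.
\item There are a finite set $F\subseteq\CS$ and a constant $C$ such that $\|f-fE\|\leq C\sum_{T\in F}\|fT-f\|$ for all $f\in N_*$.
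\item There is a finite set $F\subseteq\CS$ such that every element of $\ker E$ has the form $\sum_{T\in F}(T(x_T)-x_T)$ with $x_T\in N$.
\end{enumerate}
\end{thm}
\begin{prf}
$(G1)\Rightarrow(G2)$. Every weak-$^*$ cluster point $f\in N^*$ of the bounded sequence $\{f_n-f_nE\}$ is invariant and satisfies $fE=0$. By Lemma \ref{lem:E}(d), it is zero.

\sn
$(G2)\Rightarrow(G3)$. Let $\{f_n\}$ be almost invariant. We first show that
\begin{equation}\label{eq:corner}
\|f_n-f_n(z\cdot z)\|\to0.
\end{equation}
After passing to subsequences and normalizing, it suffices to treat the case $\|f_n\|=1$. If $\{\omega_n\}$ is an almost invariant sequence of states, then $\omega_n(1-z)=(\omega_n-\omega_nE)(1)\to0$. By Lemma \ref{lem:modulus}(b), this applies to $\{|f_n|\}$ and to $\{|f_n^*|\}$. Writing $x-zxz=x(1-z)+(1-z)xz$, we get
$$\|f_n-f_n(z\cdot z)\|\leq|f_n|(1-z)^{1/2}+|f_n^*|(1-z)^{1/2}\to0.$$

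Next we show that $\|f_n-f_nE\|\to0$. If $z=0$, this is \eqref{eq:corner}. Otherwise, consider the family $\CS_z:=\{T_z:T\in\CS\}$ on $zNz$. By Lemma \ref{lem:E}(a), the map $g\mapsto g(z\cdot z)$ takes almost invariant sequences for $\CS_z$ to almost invariant sequences for $\CS$. So (G2) and Lemma \ref{lem:E} show that $\CS_z$ satisfies (H). By \eqref{eq:corner}, the restrictions of the $f_n$ to $zNz$ are almost invariant for $\CS_z$. Proposition \ref{prop:key} now gives $\|(f_n-f_nE)|_{zNz}\|\to0$, and one more use of \eqref{eq:corner} gives $\|f_n-f_nE\|\to0$.

If (G3) failed, there would be $g_n\in N_*$ with $\|g_n-g_nE\|=1$ and $\sum_{k\leq n}\|g_nT_k-g_n\|<1/n$. The almost invariant sequence $f_n:=g_n-g_nE$ would contradict what we have just proved.

\sn
$(G3)\Rightarrow(G4)$. The operator $f\mapsto(fT-f)_{T\in F}$ on $N_*$ has closed range, and its kernel is $N_*^\CS$. By the closed range theorem, the range of its adjoint is the annihilator of $N_*^\CS$, which is $\ker E$.

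\sn
$(G4)\Rightarrow(G1)$. Every invariant $f\in N^*$ vanishes on $\ker E$, so $f=fE$. Apply Lemma \ref{lem:E}(d).
\end{prf}

A Banach space is a \emph{Grothendieck space} if weak-$^*$-null sequences in its dual are weakly null. Pfitzner \cite{Pf} proved that every von Neumann algebra has this property. The following corollary thus applies to all unital Schwarz maps on von Neumann algebras, normal or not.

\begin{cor}\label{cor:lotz}
Let $T$ be a unital Schwarz map on a unital $C^*$-algebra $A$ that is a Grothendieck space. If the averages $R_n:=\frac1n\sum_{k=0}^{n-1}T^k$ converge pointwise in norm to a map $R$, then $\|R_n-R\|=O(1/n)$.
\end{cor}
\begin{prf}
For every bounded sequence $\{f_n\}$ in $A^*$, the sequence $\{f_n\circ(R_n-R)\}$ is weak-$^*$-null, and hence weakly null. This means that $R_n^{**}\to R^{**}$ pointwise in norm on $A^{**}$. So each $T^{**}$-invariant state $\omega$ on $A^{**}$ equals $\omega R^{**}$. If $\omega_i$ are normal states converging to $\omega$, then the normal invariant states $\omega_iR^{**}$ also converge to $\omega$. Thus $\{T^{**}\}$ is standard.

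By (G3), the adjoint of $\id-T$ has closed range, and hence so does $\id-T$. This range is dense in $\ker R$, so $\id-T$ restricts to an invertible operator on $\ker R$. If $L$ is the inverse, then $R_n-R=\frac1n(\id-T^n)L(\id-R)$.
\end{prf}

Theorem \ref{thm:schwarz} and Corollary \ref{cor:lotz} both fail for maps that are only positive. The example is a weighted form of the Effros--St{\o}rmer projection onto a spin factor \cite{ES}.

\begin{eg}\label{eg:spin}
Let $N$ be the hyperfinite $\mathrm{II}_1$-factor with trace $\tau$, and let $s_1,s_2,\dots$ be anticommuting self-adjoint unitaries in $N$. Together with $1$ they are orthonormal in $L^2(N,\tau)$, and $\|\sum c_ns_n\|=\|c\|_2$ for every real sequence $c\in\ell^2$. Define
$$T(x):=\tau(x)1+\sum_{n\geq1}(1-1/n)\,\tau(xs_n)\,s_n.$$
If $x\geq0$ and $c_n:=\tau(xs_n)$, then $\|c\|_2^2=\tau(x\sum c_ns_n)\leq\tau(x)\|c\|_2$, so $T(x)\geq0$. The unital positive map $T$ preserves $\tau$ and is therefore normal. By dominated convergence, $T^k(x)\to\tau(x)1$ in norm for all $x$. Hence $T$ is mean ergodic and $\tau$ is its only invariant state. However, $f_n:=\tau(\,\cdot\,s_n)$ satisfies $\|f_nT-f_n\|=1/n$ and $\dist(f_n,\BC\tau)=1$. Since $T(s_n)=(1-1/n)s_n$, the averages do not converge uniformly.
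\end{eg}

\section{Standard Actions and Spectral Gap (Theorem \ref{thm:main})}

To pass from $N_*$ to $\KH$, we use the following properties of the standard form (see \cite{Haa} and \cite[Section IX.1]{Tak2}). Every positive normal functional equals $\omega_\zeta$ for a unique $\zeta\in\KP$, and
\begin{equation}\label{eq:PS}
\|\zeta-\zeta'\|^2\leq\|\omega_\zeta-\omega_{\zeta'}\|\qquad(\zeta,\zeta'\in\KP).
\end{equation}
For $\xi\in\KH$, let $|\xi|$ be the vector in $\KP$ that represents $\omega_\xi$. If $\KJ\xi=\xi$, then $\xi=\xi^+-\xi^-$, where $\xi^\pm\in\KP$ have orthogonal supports in $N$, and hence also in $N'$. In this case $N\xi^+\perp N\xi^-$, so $|\xi|=\xi^++\xi^-$.

The next lemma is stated so as to cover both groups and quantum groups. Given a family $\CQ$ of continuous seminorms on $\KH$, let $\KH^\CQ$ be their common kernel. A net $\{\xi_i\}$ is \emph{$\CQ$-null} if it is bounded and $q(\xi_i)\to0$ for all $q\in\CQ$.

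\begin{lem}\label{lem:L2}
Suppose that $q\circ\KJ\in\CQ$ for every $q\in\CQ$. Let $\CS$ be a countable standard set of normal unital Schwarz maps on $N$ such that
\begin{enumerate}[(i)]
\item $\|\omega_{\xi_i}T-\omega_{\xi_i}\|\to0$ for every $\CQ$-null net $\{\xi_i\}$ and every $T\in\CS$;
\item every $\zeta\in\KP$ with $\omega_\zeta\in N_*^\CS$ lies in $\KH^\CQ$.
\end{enumerate}
Then $\dist(\xi_i,\KH^\CQ)\to0$ for every $\CQ$-null net $\{\xi_i\}$.
\end{lem}
\begin{prf}
Let $\{\xi_i\}$ be $\CQ$-null. By (i) and (G3), we have $\|\omega_{\xi_i}-\omega_{\xi_i}E\|\to0$. By (ii), the vector in $\KP$ that represents $\omega_{\xi_i}E$ lies in $\KH^\CQ$. So \eqref{eq:PS} gives
\begin{equation}\label{eq:abs}
\dist(|\xi_i|,\KH^\CQ)\to0.
\end{equation}
In particular, $\{|\xi_i|\}$ is $\CQ$-null.

Since $\{\KJ\xi_i\}$ is also $\CQ$-null, we may split $\xi_i$ into real and imaginary parts and assume that $\KJ\xi_i=\xi_i$. The nets $\xi_i^\pm=(|\xi_i|\pm\xi_i)/2$ are then $\CQ$-null and lie in $\KP$. Applying \eqref{eq:abs} to them gives $\dist(\xi_i^\pm,\KH^\CQ)\to0$.
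\end{prf}

Our counterexamples rely on the averaging argument of Powers \cite{Pow}, in the following familiar form.

\begin{lem}\label{lem:powers}
Let $H_1,\dots,H_n$ be subgroups of a discrete group that generate their free product. If $x_j\in L(H_j)$ are contractions with $\tau(x_j)=0$, then $\|\sum_jx_j\|\leq2\sqrt n$.
\end{lem}
\begin{prf}
We may work on $\ell^2(H_1*\dots*H_n)$. Let $p_j$ be the projection onto the closed span of the reduced words that start in $H_j\setminus\{e\}$. These projections are mutually orthogonal, and $(1-p_j)x_j(1-p_j)=0$. Hence $\sum_jx_j=\sum_jp_jx_j+\sum_j(1-p_j)x_jp_j$, and both sums on the right have norm at most $\sqrt n$.
\end{prf}

We now prove Theorem \ref{thm:main} in a slightly more detailed form. Part (a) is the argument of \cite{LN}, with the usual smoothing added for non-discrete groups.

\begin{thm}\label{thm:groups}
Let $G$ be a locally compact group.

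\sn
(a) Every action of $G$ with a spectral gap is standard.

\sn
(b) If $G$ is $\sigma$-compact, every standard action of $G$ has a spectral gap.

\sn
(c) If $G$ is not $\sigma$-compact, it has an action without spectral gap on a $\mathrm{II}_1$-factor whose trace is the only invariant state.
\end{thm}
\begin{prf}
Fix a probability density $h\in L^1(G)$, and let $h_t:=h*\delta_t$ be its normalized right translate. Then $t\mapsto h_t$ is norm continuous, and $\alpha_{h_t}=\alpha_h\alpha_t$ for any action $\alpha$.

\sn
(a) Let $\omega$ be a topologically invariant state, and let $\omega_i$ be normal states that converge to it. For each probability density $k$, we have $\omega_i\alpha_k-\omega_i\to0$ weakly in $N_*$. By Day's convexity argument, we may choose the net so that all these convergences hold in norm. As $k\mapsto\omega_i\alpha_k$ is contractive, they are then uniform on norm compact sets of densities. Hence the normal states $\omega_i':=\omega_i\alpha_h$ converge to $\omega$, and $\|\omega_i'\alpha_t-\omega_i'\|\to0$ uniformly on compact subsets of $G$.

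By \eqref{eq:PS}, the vectors $\zeta_i\in\KP$ that represent the $\omega'_i$ form an almost invariant net. The spectral gap provides, eventually, unit vectors $\zeta_i'\in\KH^U$ with $\|\zeta_i-\zeta_i'\|\to0$. The normal invariant states $\omega_{\zeta_i'}$ converge to $\omega$.

\sn
(b) The set $\{h_t:t\in G\}$ is $\sigma$-compact in $L^1(G)$, so it has a countable dense subset. Let $\CS$ consist of the maps $\alpha_k$ with $k$ in this subset. These maps are normal, unital and completely positive, so they are Schwarz maps.

An $\CS$-invariant state $\omega$ satisfies $\omega\alpha_{h_t}=\omega$ for all $t$. For any probability density $k$, the convolution $h*k$ is the Bochner integral $\int k(t)h_t\,dt$ in $L^1(G)$. Therefore
$$\omega\alpha_k=\omega\alpha_h\alpha_k=\omega\alpha_{h*k}=\int k(t)\,\omega\alpha_{h_t}\,dt=\omega.$$
So the $\CS$-invariant states are exactly the topologically invariant states, and $\CS$ is standard.

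Let $\CQ$ consist of the seminorms $\xi\mapsto\sup_{t\in K}\|U_t\xi-\xi\|$, where $K\subseteq G$ is compact. They are unchanged by $\KJ$, and $\KH^\CQ=\KH^U$. Condition (i) of Lemma \ref{lem:L2} follows from
$$\|\omega_\xi\alpha_k-\omega_\xi\|\leq2\|\xi\|\int k(t)\|U_t\xi-\xi\|\,dt.$$
Condition (ii) holds because, for $\zeta\in\KP$ with $\omega_\zeta$ invariant, the vectors $\zeta$ and $U_t\zeta$ both lie in $\KP$ and represent the same functional. The lemma now gives the spectral gap.

\sn
(c) Consider the $G$-set
\begin{equation}\label{eq:X}
X:=\bigsqcup_HG/H,
\end{equation}
where $H$ runs over the compactly generated open subgroups of $G$. All stabilizers are open and $\sigma$-compact, and every compact subset of $G$ fixes some point of $X$. If $Y,Y'\subseteq X$ are countable, then $\{t\in G:tY\cap Y'\neq\emptyset\}$ is a countable union of cosets of stabilizers, so it is not all of $G$. By induction, every countable subset of $X$ has infinitely many mutually disjoint translates.

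Let $\BF_X$ be the free group on $X$, and let $G$ act on the $\mathrm{II}_1$-factor $L(\BF_X)$ by permuting the generators. Then $U$ is the permutation representation on $\ell^2(\BF_X)$, which is continuous because stabilizers are open. All orbits in $\BF_X\setminus\{e\}$ are infinite, so $\KH^U=\BC\delta_e$. Each compact subset of $G$ fixes a vector $\delta_y$ with $y\in X$. Hence there is no spectral gap.

Let $\omega$ be an invariant state and let $x\in L(\BF_X)$ be a contraction with $\tau(x)=0$. The vector $x\delta_e$ has countable support, so $x\in L(\BF_Y)$ for some countable $Y\subseteq X$. Choose $t_1,t_2,\ldots\in G$ such that the sets $t_jY$ are mutually disjoint. Lemma \ref{lem:powers} gives
$$|\omega(x)|\leq\frac1n\Big\|\sum_{j=1}^n\alpha_{t_j}(x)\Big\|\leq\frac2{\sqrt n}\qquad(n\in\BN).$$
Thus $\omega(x)=0$, and so $\omega=\tau$.
\end{prf}

Part (b) carries over to locally compact quantum groups, for which we follow the conventions of \cite{DSV}. Let $\alpha:N\to L^\infty(\BG)\mathbin{\bar\otimes}N$ be an action of such a quantum group $\BG$. Vaes \cite{Vaes} constructed its canonical implementation. This is a unitary $U$ on $L^2(\BG)\otimes\KH$ with
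\begin{equation}\label{eq:vaes}
\alpha(x)=U^*(1\otimes x)U\qquad\text{and}\qquad(\hat J\otimes\KJ)U(\hat J\otimes\KJ)=U^*,
\end{equation}
where $\hat J$ is the modular conjugation of the dual quantum group. Put
$$q_\eta(\xi):=\|U(\eta\otimes\xi)-\eta\otimes\xi\|\qquad(\eta\in L^2(\BG);\ \xi\in\KH).$$
Invariant vectors, almost invariant nets and the spectral gap are defined by means of these seminorms. A state on $N$ is invariant if it is fixed by $(\mu\otimes\id)\circ\alpha$ for every normal state $\mu$ on $L^\infty(\BG)$.

\begin{prop}\label{prop:quantum}
Suppose that $\BG$ is second countable, so that $L^2(\BG)$ is separable. If the normal invariant states of $\alpha$ are weak-$^*$-dense in its invariant states, then $\alpha$ has a spectral gap.
\end{prop}
\begin{prf}
Let $\CS$ consist of the maps $T_\eta:=(\omega_\eta\otimes\id)\circ\alpha$, where $\eta$ runs over a countable dense set of unit vectors in $L^2(\BG)$. Every normal state on $L^\infty(\BG)$ is a vector state, so $\CS$ has the same invariant states as $\alpha$ and is standard.

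We apply Lemma \ref{lem:L2} with $\CQ:=\{q_\eta:\eta\in L^2(\BG)\}$. The second relation in \eqref{eq:vaes} gives $q_\eta\circ\KJ=q_{\hat J\eta}$. The first gives $\|\omega_\xi T_\eta-\omega_\xi\|\leq2\|\xi\|q_\eta(\xi)$, which yields (i). Condition (ii) follows from a theorem of Brannan, Chirvasitu and Viselter \cite[Theorem 4.1]{BCV}: a positive normal functional is invariant under $\alpha$ if and only if the vector in $\KP$ that represents it is invariant under $U$.
\end{prf}

The factors in Theorem \ref{thm:groups}(c) have non-separable preduals. When $N_*$ is separable, countability can be relaxed. Let $\covM$ be the least number of nowhere dense sets needed to cover the real line. No non-empty compact metric space is covered by fewer nowhere dense sets, and Martin's axiom implies $\covM=2^{\aleph_0}$ (see \cite{BJ}).

\begin{prop}\label{prop:small}
If $N_*$ is separable and $|\Gamma|<\covM$, then every standard action $\alpha$ of $\Gamma$ on $N$ has a spectral gap.
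\end{prop}
\begin{prf}
Let $Y\subseteq N$ be the common kernel of the normal invariant states. Its closed unit ball $Y_1$ is compact and metrizable in the weak-$^*$-topology. For a subgroup $\Lambda\subseteq\Gamma$, let $B_\Lambda\subseteq Y$ be the span of $\{\alpha_t(x)-x:t\in\Lambda,\ x\in N\}$. By standardness, every invariant functional vanishes on $Y$. So $B_\Gamma$ is norm dense in $Y$, by the Hahn--Banach theorem. Thus $Y_1$ is covered by the weak-$^*$-closed sets
$$C_{F,k}:=\Big\{y\in Y_1:\Big\|y-\sum_{t\in F}(\alpha_t(x_t)-x_t)\Big\|\leq\frac12\text{ for some }x_t\in N\text{ with }\|x_t\|\leq k\Big\},$$
where $F\subseteq\Gamma$ is finite and $k\in\BN$. There are fewer than $\covM$ such sets.

Let $O$ be the union of all open subsets of $Y_1$ that are covered by countably many of them. By the Lindel\"of property, $O$ is itself covered by countably many. Hence each $C_{F,k}\setminus O$ is nowhere dense in the compact space $Y_1\setminus O$, which must therefore be empty. So there is a countable subgroup $\Lambda$ with $\dist(y,B_\Lambda)\leq\|y\|/2$ for all $y\in Y$. By iteration, $B_\Lambda$ is norm dense in $Y$.

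It follows that $\Lambda$ and $\Gamma$ have the same invariant functionals in $N^*$. In particular, $\CS:=\{\alpha_t:t\in\Lambda\}$ is standard. Lemma \ref{lem:L2} applies to $\CS$ and the seminorms $\xi\mapsto\|U_t\xi-\xi\|$ ($t\in\Gamma$).
\end{prf}

\begin{rem}
In \cite[Example 2.5]{LN}, the group has cardinality $2^{\aleph_0}$ and the predual is separable. Hence, for groups of cardinality $\aleph_1$ acting on algebras with separable predual, the converse of Theorem \ref{thm:known}(b) is independent of ZFC. It fails under the continuum hypothesis, and it holds under Martin's axiom with $2^{\aleph_0}>\aleph_1$. For earlier independence results about invariant means, see \cite{For}. The least cardinality of a group giving a counterexample with separable predual lies between $\covM$ and $2^{\aleph_0}$; we have not identified it.
\end{rem}

\section{Inner Invariant States on Group von Neumann Algebras (Theorem \ref{thm:inner})}

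Let $\gamma$ be the representation of $\Gamma$ on $\ell^2(\Gamma)$ given by $\gamma_t\delta_s:=\delta_{tst^{-1}}$. It is the canonical implementation of the conjugation actions on both $L(\Gamma)$ and $\ell^\infty(\Gamma)$. Following \cite{LN}, we call $\Gamma$ \emph{strongly inner amenable} when $\gamma$ has no spectral gap. For ICC groups this is the inner amenability of Effros \cite{Eff}.

In the next theorem, the implications $(S2)\Rightarrow(S1)$ and $(S3)\Rightarrow(S1)$ are contained in \cite[Proposition 3.2]{LN}. We reverse both of them.

\begin{thm}\label{thm:st-inner}
For a countable group $\Gamma$, the four statements below are equivalent.
\begin{enumerate}[(S1)]
\item $\Gamma$ is strongly inner amenable.
\item $L(\Gamma)$ has an inner invariant state that is not tracial.
\item Some conjugation invariant mean on $\Gamma$ lies outside the weak-$^*$-closed convex hull of the uniform measures on finite conjugacy classes.
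\item Some element of $L(\Gamma)$ with zero center-valued trace is not a finite sum of commutators $\lambda_tx-x\lambda_t$ with $t\in\Gamma$ and $x\in L(\Gamma)$.
\end{enumerate}
\end{thm}
\begin{prf}
For the conjugation action on $L(\Gamma)$, we have $z=1$, the algebra $P$ is the center, and $E$ is the center-valued trace. By the Dixmier approximation theorem, a state $\omega$ is tracial if and only if $\omega=\omega E$. By Lemma \ref{lem:E}(d), Statement (S2) thus says that this action is not standard. The normal invariant states on $\ell^\infty(\Gamma)$ are the countable convex combinations of the uniform measures on finite conjugacy classes. So (S3) says that the action on $\ell^\infty(\Gamma)$ is not standard. Theorem \ref{thm:groups} now gives $(S2)\Leftrightarrow(S1)\Leftrightarrow(S3)$.

The commutators in (S4) are exactly the elements $\lambda_ty\lambda_t^*-y$, as one sees by putting $y=x\lambda_t$. If (S2) fails, they span $\ker E$ by (G4). Conversely, if they span $\ker E$, then every inner invariant state factors through $E$ and is tracial.
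\end{prf}

The following result gives Theorem \ref{thm:inner}. The counting in part (a) uses a classical ultrafilter argument for invariant means (compare \cite{Chou}).

\begin{thm}\label{thm:ICC}
(a) Let $\Gamma$ be a countable ICC group. If $\Gamma$ is not inner amenable, then $\tau$ is the only inner invariant state on $L(\Gamma)$. Otherwise, there are exactly $2^{2^{\aleph_0}}$ such states.

\sn
(b) Every group $\Gamma_0$ embeds in an inner amenable ICC group $\Gamma$ of cardinality $\max(|\Gamma_0|,\aleph_1)$ such that $\tau$ is the only inner invariant state on $L(\Gamma)$.
\end{thm}
\begin{prf}
(a) The factor $L(\Gamma)$ has only one tracial state, so the first assertion follows from Theorem \ref{thm:st-inner}. If $\Gamma$ is inner amenable, the same theorem gives an inner invariant state other than $\tau$. Its normal and singular parts are invariant, and the normal part is a multiple of $\tau$. Hence there is a singular inner invariant state $\omega$.

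Every non-zero projection dominates a non-zero projection on which $\omega$ vanishes \cite[Theorem III.3.8]{Tak1}. By a maximality argument, $\omega$ takes the value $1$ at projections of arbitrarily small trace. Set $\epsilon_1:=1$. Given $\epsilon_n$, choose a projection $p_n$ with $\tau(p_n)<\epsilon_n$ and $\omega(p_n)=1$. Day's convexity argument provides a normal state $\omega_n$ with $d(\omega_n)<1/n$ and $\omega_n(p_n)>1-1/n$, where $d$ is defined by an enumeration of $\Gamma$. Then choose $0<\epsilon_{n+1}\leq\epsilon_n/2$ such that $\omega_n(r)<1/n$ for all projections $r$ with $\tau(r)\leq2\epsilon_{n+1}$.

Put $r_n:=\bigvee_{m\geq n}p_m$ and $e_n:=r_n-r_{n+1}$. The projections $e_n$ are mutually orthogonal. Since $\tau(r_{n+1})\leq2\epsilon_{n+1}$, we have $\omega_n(e_n)>1-2/n$. For each free ultrafilter $\KF$ on $\BN$, the weak-$^*$-limit $\lim_\KF\omega_n$ is an inner invariant state. Its value at $\sum_{n\in A}e_n$ is $1$ if $A\in\KF$ and $0$ otherwise. This gives $2^{2^{\aleph_0}}$ distinct states. There cannot be more, as $L(\Gamma)$ has cardinality $2^{\aleph_0}$.

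\sn
(b) Define groups $\Gamma_\beta$ for the ordinals $\beta\leq\omega_1$ by taking unions at limit ordinals and putting
$$\Gamma_{\beta+1}:=\big(\Gamma_\beta\times\langle c_\beta\rangle\big)*\langle t_\beta\rangle,$$
where $c_\beta$ and $t_\beta$ have infinite order. The group $\Gamma:=\Gamma_{\omega_1}$ has the stated cardinality, and each of its countable subsets lies in some $\Gamma_\beta$ with $\beta<\omega_1$.

The subgroups $t_\beta^j\Gamma_\beta t_\beta^{-j}$ ($j\in\BN$) generate their free product. In particular, $\Gamma$ is ICC. The unit vector $\delta_{c_\beta}$ is orthogonal to $\delta_e$ and is fixed by $\gamma_t$ for all $t\in\Gamma_\beta$, so $\Gamma$ is inner amenable. Finally, a contraction $x\in L(\Gamma)$ with $\tau(x)=0$ lies in some $L(\Gamma_\beta)$ with $\beta<\omega_1$. Applying Lemma \ref{lem:powers} to its conjugates by $t_\beta,\dots,t_\beta^n$, we get $|\omega(x)|\leq2/\sqrt n$ for every inner invariant state $\omega$ and every $n$. Hence $\omega=\tau$.
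\end{prf}

\section{Property $(T)$ without Countability (Theorem \ref{thm:T})}

Property $(T)$ for $G$ means that all its unitary representations have a spectral gap. For countable discrete groups, the following refinement of Theorem \ref{thm:T} is \cite[Theorem 5]{LN}. As in that paper, the $\sigma$-compact case rests on a theorem of Bekka and Valette. The $G$-set \eqref{eq:X} handles all the remaining groups.

\begin{thm}
For any locally compact group $G$, the four statements below are equivalent.
\begin{enumerate}[(T1)]
\item $G$ has property $(T)$.
\item Every action of $G$ on a von Neumann algebra is standard.
\item An action of $G$ with exactly one normal invariant state has exactly one topologically invariant state.
\item An action of $G$ with a topologically invariant state has a normal invariant state.
\end{enumerate}
\end{thm}
\begin{prf}
Theorem \ref{thm:groups}(a) gives $(T1)\Rightarrow(T2)$, and $(T2)\Rightarrow(T3)$ is immediate.

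\sn
$(T3)\Rightarrow(T4)$. If an action on $N$ violates (T4), then its extension to $N\oplus\BC$, trivial on the second summand, violates (T3).

\sn
$(T4)\Rightarrow(T1)$. Suppose first that $G$ is not $\sigma$-compact, and let it act on $\ell^\infty(X)$, with $X$ as in \eqref{eq:X}. All orbits are infinite, so there is no normal invariant state. For each compact $K\subseteq G$, choose a point of $X$ fixed by $K$. As $K$ increases, any weak-$^*$ cluster point of the evaluations at these points is topologically invariant. This contradicts (T4), so $G$ is $\sigma$-compact.

A $\sigma$-compact group without property $(T)$ has a unitary representation $\pi$, on a Hilbert space $\mathfrak K$, with an almost invariant net of unit vectors and no non-zero finite dimensional subrepresentation (\cite{BV}; see \cite[Theorem 2.12.9]{BHV}). Any weak-$^*$ cluster point of the associated vector states is topologically invariant for the action $\mathrm{Ad}\,\pi$ on $\CL(\mathfrak K)$. By (T4), this action would have a normal invariant state. The eigenspace of its density operator for any non-zero eigenvalue would be a finite dimensional subrepresentation of $\pi$, which is impossible. Hence $G$ has property $(T)$.
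\end{prf}

\end{document}
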